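\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[thm]{\textbf{Remark}}

\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\X}{\mathcal{X}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\m}{\mathfrak{m}}

\begin{document}

\title{\textbf{A short proof of the local-global principle for isotropy over two-dimensional henselian domains}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $L$ be the fraction field of an excellent henselian local domain $R$ of dimension $2$ with $2\in R^*$. We show directly that a quadratic form of rank $\ge 3$ over $L$ is isotropic as soon as it is isotropic over the completions at all divisorial valuations. This contains both of Y.~Hu's theorems on the subject and requires no further condition on the residue field. The proof uses neither Brauer groups nor field patching. We glue the principal parts of local zeros to obtain an approximate zero over $L$, and correct it by one application of Hensel's lemma in $R$.
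\end{abstract}

\section{Statements of results}

Throughout, $R$ is an excellent henselian local domain of dimension $2$, with maximal ideal $\m$, residue field $k$ of characteristic $\neq 2$ and fraction field $L$. A \emph{model} is a regular integral scheme which is proper and birational over $\Spec R$. The codimension $1$ points of all models define a set $\Omega_R$ of discrete valuations of $L$, and $L_w$ is the completion of $L$ at $w\in\Omega_R$. Quadratic forms are taken to be nonsingular.

The local-global principle for isotropy over $L$ goes back to Jaworski \cite{Ja}, who treated $k[\![x,y]\!]$ with $k$ algebraically closed, and to Colliot-Th\'el\`ene, Ojanguren and Parimala \cite{CTOP}, who treated ranks $3$ and $4$ with $k$ finite or separably closed. Hu \cite[Thms.~1.1 and 1.2]{Hu1} established it, relative to $\Omega_R$, in two situations:
\begin{itemize}
\item[(1)] the rank is $3$ or $4$, and $R$ is normal;
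\item[(2)] the rank is $\ge 5$, $R=A[\![y]\!]$ with $A$ a complete discrete valuation ring, and all ternary forms over finite extensions of $k$ are isotropic.
\end{itemize}
His proof of (1) rests on the comparison in \cite{CTOP} between the Brauer groups of a model and of its closed fiber. For (2) he passes to a rational function field by Weierstra{\ss} preparation and applies a theorem of Colliot-Th\'el\`ene, Parimala and Suresh \cite[Thm.~3.1]{CTPS}. That theorem depends on field patching \cite{HH} and on the factorization theorem of Harbater, Hartmann and Krashen for rational groups \cite{HHK1}.

Later, Hu \cite{Hu2} settled rank $5$ for finite $k$. Harbater, Hartmann and Krashen \cite[Cor.~4.7]{HHK2} refined the patching method to cover all ranks $\ge 3$ when $R$ is complete and either regular or equicharacteristic. Starting from the patching theorems, Becher, Grimm and Gupta \cite{BGG} showed that it is enough to test the valuations centered at $\m$ whose residue field is a function field in one variable over $k$.

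Our purpose is to give one short argument for all ranks $\ge 3$ and all $R$.

\begin{thm}\label{thm1}
Let $q$ be a quadratic form of rank $\ge 3$ over $L$. If $q$ is isotropic over $L_w$ for all $w\in\Omega_R$, then $q$ is isotropic over $L$.
\end{thm}

This includes (1). It also includes (2), since the complete ring $A[\![y]\!]$ is excellent and henselian.

Only finitely many valuations are needed for a given form. Write $q=\langle a_1,\dotsc,a_n\rangle$ with nonzero $a_i\in R$. A model is \emph{adapted} to this diagonal form if its closed fiber $Y$ has pure dimension $1$ and the union of $Y$ with the support of $\mathrm{div}(a_1\cdots a_n)$ is a strict normal crossings divisor. The valuations of $L$ given by the irreducible components of $Y$ are called \emph{vertical}.

\begin{thm}\label{thm2}
Let $n\ge 3$ and fix a model adapted to $q=\langle a_1,\dotsc,a_n\rangle$. If $q$ is isotropic over $L_w$ for all vertical $w$, then $q$ is isotropic over $L$.
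\end{thm}

For a closed point $P$ of a model, let $\OO_P$ be the local ring, $\OO_P^h$ its henselization and $L_P$ the fraction field of $\OO_P^h$. Both theorems will follow quickly from the next statement, which is an analogue of \cite[Thm.~4.2]{HHK1}.

\begin{prop}\label{prop}
Let $\X$ be a model whose closed fiber has pure dimension $1$, and let $q$ be a quadratic form of rank $\ge 3$ over $L$. Suppose that $q$ is isotropic over $L_w$ for all vertical $w$, and over $L_P$ for all closed points $P\in\X$. Then $q$ is isotropic over $L$.
\end{prop}

The patching method makes local zeros agree exactly, which requires a factorization theorem for $\mathrm{SO}(q)$. We only make them agree modulo $t^4$, for one suitable $t\in\m$. Gluing them is then an additive problem, with obstruction in the torsion module $H^1(\X,\OO_{\X})$. The same additive gluing shows that the remaining error can be removed by Hensel's lemma. No use is made of algebraic groups, Brauer groups, Weierstra{\ss} preparation or Artin approximation. Like the proofs in \cite{Hu1}, \cite{CTPS} and \cite{HHK2}, ours relies on resolution of singularities for surfaces.

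Several ingredients are borrowed. Approximation along the branches of the closed fiber and additive decomposition are also the starting point of patching \cite{HH,HHK1}. The treatment of the fields $L_P$ and of horizontal curves follows \cite[\S2]{Hu3}, where Hu, after Saito, uses them for Galois cohomology. The lemmas of Section~3 are known. The substitution in Section~5 is modeled on Tougeron's form of Newton's lemma (see \cite[\S5]{Art}). A different way of avoiding patching, by comb smoothing over a smooth relative curve, is developed by Bruneaux and Scavia \cite{BS}.

\section{Principal parts on a model}

We shall use the following standard facts.
\begin{itemize}
\item[(a)] On a proper $R$-scheme, the cohomology modules of a coherent sheaf are finitely generated. A proper $R$-scheme with finite fibers is finite. (See \cite[III, 3.2.1 and 4.4.2]{EGA}.)
\item[(b)] A finite algebra over a henselian local ring is a finite product of henselian local rings. For $r$ polynomials in $r$ variables over a henselian local ring, a common zero in the residue field with invertible Jacobian matrix lifts to a common zero in the ring (Hensel's lemma). (See \cite[I, 4.2 and 4.3]{Mil}.)
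\item[(c)] The henselization of a regular local ring is regular, has the same residue field, and is faithfully flat and ind-\'etale over that ring. Henselization commutes with passage to quotient rings. (See \cite[IV, 18.6]{EGA}.)
\end{itemize}

Fix a model $\X$ whose closed fiber $Y$ has pure dimension $1$. The letter $P$ always denotes a closed point of $\X$. It lies on $Y$ by properness, and $\OO_P$ has dimension $2$. Faithful flatness gives
\begin{equation}\label{flat}
L\cap I\OO_P^h=I\qquad\text{for every fractional ideal $I$ of $\OO_P$.}
\end{equation}
By (c), the valuation of $L_P$ at a height $1$ prime of $\OO_P^h$ extends the valuation of $L$ at a height $1$ prime of $\OO_P$. We call the former \emph{vertical} if the latter is. The vertical valuations of $L_P$ form a finite nonempty set.

An effective divisor $D$ on $\X$ is \emph{horizontal} if none of its components lies in $Y$. Then $D\cap Y$ is finite, so $D$ has only finitely many points.

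An element of $L$ or of $L_P$ is \emph{vertically integral} if all vertical valuations of that field are $\ge 0$ on it. For vectors, the term refers to each coordinate. A vertically integral element of $L$ remains so in every $L_P$. Its polar divisor is horizontal, so it lies in $\OO_P$ for all but finitely many $P$.

The $R$-module $H^1(\X,\OO_{\X})$ is finitely generated by (a), and it is torsion because the generic fiber of $\X$ is $\Spec L$. We fix a nonzero $s\in\m$ with
\[
s\cdot H^1(\X,\OO_{\X})=0 .
\]

\begin{lemma}\label{parts}
For each $P$, let $f_P\in L_P$ be vertically integral. Suppose that $f_P\in\OO_P^h$ for all but finitely many $P$. Then there is a vertically integral $f\in L$ such that
\[
f-sf_P\in\OO_P^h\qquad\text{for all }P .
\]
\end{lemma}

\begin{proof}
Altogether the $f_P$ have finitely many poles, each lying over a horizontal prime divisor of $\X$. Since $\OO_P^h$ is normal, there is a horizontal divisor $D$, with local equations $d_P\in\OO_P$, such that $f_P\in d_P^{-1}\OO_P^h$ for all $P$.

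By (a), the scheme $D$ is finite over $R$. By (b), it is the disjoint union of the schemes $\Spec(\OO_P/d_P)$ for $P\in D$, and the rings $\OO_P/d_P$ are henselian. Thus $\OO_P/d_P=\OO_P^h/d_P$ by (c). As $\OO_{\X}(D)/\OO_{\X}$ is an $\OO_D$-module, we get
\[
H^0\bigl(\X,\OO_{\X}(D)/\OO_{\X}\bigr)
=\bigoplus_{P\in D}d_P^{-1}\OO_P/\OO_P
=\bigoplus_{P\in D}d_P^{-1}\OO_P^h/\OO_P^h .
\]
So the $f_P$ define an element $\sigma$ of the middle term of the exact sequence
\[
H^0(\X,\OO_{\X}(D))\longrightarrow H^0\bigl(\X,\OO_{\X}(D)/\OO_{\X}\bigr)\longrightarrow H^1(\X,\OO_{\X}).
\]
By the choice of $s$, the element $s\sigma$ lifts to some $f\in H^0(\X,\OO_{\X}(D))$. This $f$ is vertically integral and satisfies the required condition at each $P\in D$. At the other points, both $f$ and $f_P$ lie in $\OO_P^h$.
\end{proof}

Let $v=(v_1,\dotsc,v_n)\in L^n$ be vertically integral, with $v_1=1$. We attach to it the modules
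\begin{equation}\label{defM}
J_P=v_1\OO_P+\dots+v_n\OO_P,\qquad M=\bigcap_P J_P\subseteq L .
\end{equation}
Thus $M$ is the module of global sections of the coherent sheaf $\sum_i v_i\OO_{\X}$. It is finitely generated over $R$ by (a), it contains $1$, and its elements are vertically integral.

\begin{lemma}\label{products}
For all $m,m'\in M$ we have $smm'\in v_1M+\dots+v_nM$.
\end{lemma}

\begin{proof}
For each $P$ we have $mm'\in J_P^2$, so we can write $mm'=\sum_i v_if_{i,P}$ with $f_{i,P}\in J_P$. The elements of $J_P$ are vertically integral in $L_P$, and $J_P=\OO_P$ for all but finitely many $P$. Lemma~\ref{parts} and \eqref{flat} therefore give $f_i\in L$ with $f_i-sf_{i,P}\in\OO_P$ for all $P$. Since $\OO_P\subseteq J_P$, each $f_i$ belongs to $M$. Moreover,
\[
smm'-\sum_i v_if_i=\sum_i v_i\,(sf_{i,P}-f_i)\in J_P\qquad\text{for all }P .
\]
Hence the left-hand side lies in $M=v_1M$.
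\end{proof}

\section{Local zeros}

This section recalls two known lemmas, with their proofs. The first is taken from the proof of \cite[Thm.~3.1]{CTPS}; see also \cite[\S2]{BGG}.

\begin{lemma}\label{closed}
Under the hypotheses of Thm.~$\ref{thm2}$, the form $q$ is isotropic over $L_P$ for every closed point $P$.
\end{lemma}

\begin{proof}
We need the easy half of Springer's lemma. Let $\varphi,\psi$ be diagonal forms with unit coefficients over a discrete valuation ring with uniformizer $\pi$. If $\varphi\perp\pi\psi$ is isotropic over the fraction field, then $\varphi$ or $\psi$ is isotropic modulo $\pi$. Indeed, take a primitive solution of $\varphi(\xi)+\pi\psi(\eta)=0$. If $\xi\not\equiv0$, reduce the equation modulo $\pi$. Otherwise divide it by $\pi$ and then reduce.

Since the model is adapted, $\OO_P$ has regular parameters $x,y$ such that $x$ defines a vertical valuation $w$ and each $a_i$ is a unit times a monomial in $x,y$. So over $L$ we have
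\[
q\cong(q_1\perp yq_2)\perp x(q_3\perp yq_4),
\]
where the $q_j$ are diagonal with coefficients in $\OO_P^*$. Springer's lemma over $L_w$ shows that one of the two forms in parentheses is isotropic over the fraction field of $\OO_P/x$. Applying it again to $\OO_P/x$, with uniformizer $y$, we find that some $q_j$ has a nontrivial zero over the residue field of $P$. As $2$ is invertible, Hensel's lemma applied to a nonzero coordinate lifts this zero to $\OO_P^h$.
\end{proof}

From now on we write $b(z,z')=q(z+z')-q(z)-q(z')$. A zero of $q$ is \emph{normalized} if its first coordinate is $1$. The second lemma is weak approximation for isotropic quadrics.

\begin{lemma}\label{weak}
Let $q$ be an isotropic form of rank $n\ge 3$ over an infinite field $K$ of characteristic $\neq2$.

$(\mathrm{i})$ No finite union of proper subspaces of $K^n$ contains all zeros of $q$. In particular, $q$ has a normalized zero.

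$(\mathrm{ii})$ Let $K_1,\dotsc,K_l$ be the completions of $K$ at $l\ge1$ inequivalent discrete valuations, and let $z_j\in K_j^n$ be normalized zeros of $q$. Then $q$ has normalized zeros in $K^n$ arbitrarily close to all the $z_j$ simultaneously.
\end{lemma}

\begin{proof}
(i) In suitable coordinates $q=T_1T_2-\varphi(T_3,\dotsc,T_n)$, where $\varphi\ne0$ because $n\ge3$. The vectors $(1,\varphi,T_3,\dotsc,T_n)$ are zeros of $q$, and their coordinates are linearly independent polynomials in $T_3,\dotsc,T_n$. A product of nonzero linear forms thus restricts to a nonzero polynomial, which takes a nonzero value since $K$ is infinite.

(ii) Each condition $b(z_j,u)=0$ on $u$ defines a proper subspace of $K^n$. By (i), there is a zero $u\in K^n$ of $q$ with $b(z_j,u)\neq0$ for all $j$. The rational map
\[
\rho(z)=z-\frac{q(z)}{b(z,u)}\,u
\]
satisfies $q(\rho(z))=0$. It is defined and continuous near $z_j$, and $\rho(z_j)=z_j$. By the approximation theorem for valuations, $K^n$ is dense in $\prod_jK_j^n$. Take $z\in K^n$ close to all the $z_j$, and divide $\rho(z)$ by its first coordinate, which is close to $1$ in every $K_j$.
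\end{proof}

\section{Construction of an approximate zero}

The proof of Prop.~\ref{prop} has two parts. The first produces a vector $v\in L^n$ on which $q$ is small, in the sense of \eqref{small} below.

\begin{proof}[Proof of Prop.~$\ref{prop}$ $($Part I$)$]
Write $q=\langle a_1,\dotsc,a_n\rangle$ with $a_i\in R$. For each vertical $w$, Lemma~\ref{weak}\,(i) provides a normalized zero $z_w=(1,z_{w,2},\dotsc,z_{w,n})\in L_w^n$. We may assume that $w(z_{w,i})\ge0$ for all $w$ and $i$. To arrange this, take a high power $c$ of $s$, replace $a_1$ by $c^2a_1$, and replace $z_{w,i}$ by $cz_{w,i}$ for $i\ge2$. Now put
\[
a=a_1\cdots a_n,\qquad t=sa\in\m .
\]

By the approximation theorem for valuations, there is $e\in L^n$ with $e_1=1$ such that $e\equiv z_w$ modulo $t^4$ in the valuation ring of $L_w$, for all vertical $w$. Then $e$ and $q(e)/t^4$ are vertically integral. Hence the set
\[
S=\{\,P : q(e)\notin t^4\OO_P\,\}
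\]
is finite.

We claim that for each $P$ there is a vector $e_P\in L_P^n$, with first coordinate $1$, such that
\begin{equation}\label{local}
q(e_P)\in t^4\OO_P\qquad\text{and}\qquad (e_P-e)/t^4\ \text{ is vertically integral.}
\end{equation}
For $P\notin S$ we take $e_P=e$. Let $P\in S$. Each vertical valuation $\omega$ of $L_P$ extends a vertical valuation $w$ of $L$. So the completion of $L_P$ at $\omega$ contains $L_w$, and $z_w$ is a normalized zero over it. Since $q$ is isotropic over $L_P$, Lemma~\ref{weak}\,(ii) gives a normalized zero $e_P\in L_P^n$ with $e_P\equiv z_w\equiv e$ modulo $t^4$ at every such $\omega$. This proves the claim.

Apply Lemma~\ref{parts} to each coordinate of the vectors $f_P=a(e_P-e)/t^4$, which vanish for $P\notin S$. We obtain a vertically integral $f\in L^n$ with
\[
\delta_P:=f-(e_P-e)/t^3\in(\OO_P^h)^n\qquad\text{for all }P .
\]
The first coordinate of every $f_P$ is $0$, so we may take that of $f$ to be $0$. Set
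\[
v=e+t^3f .
\]
This vector is vertically integral and $v_1=1$. Let $J_P$ and $M$ be the associated modules \eqref{defM}. Since $e_P=v-t^3\delta_P$, we have
\[
q(v)=q(e_P)+t^3\,b(v,\delta_P)-t^6q(\delta_P).
\]
Here $b(v,\delta_P)\in J_P\OO_P^h$, while the other two terms lie in $t^4\OO_P^h$ by \eqref{local} and the integrality of $\delta_P$. As $1\in J_P$, it follows that $q(v)/t^3\in J_P\OO_P^h$. By \eqref{flat}, $q(v)/t^3\in J_P$ for every $P$, that is,
\begin{equation}\label{small}
q(v)\in t^3M .
\end{equation}
This completes the first part.
\end{proof}

\section{End of the proof}

It remains to move $v$ to an exact zero of $q$.

\begin{proof}[Proof of Prop.~$\ref{prop}$ $($Part II$)$]
Let $N\subseteq L$ be the $R$-module generated by the products $mm'$ with $m,m'\in M$. It is finitely generated, say by $\mu_1,\dotsc,\mu_r$, and it contains $M$ because $1\in M$. By \eqref{small},
\[
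q(v)=t^3\sum_{j}c_j\mu_j\qquad\text{with }c_j\in R .
\]
By Lemma~\ref{products} we can write $s\mu_j=\sum_iv_im_{ij}$ with $m_{ij}\in M$. Let $h_j\in M^n$ be the vector with $i$-th coordinate $\frac{a}{2a_i}\,m_{ij}$. Since $b(z,z')=2\sum_ia_iz_iz_i'$, we have
\[
b(v,h_j)=as\mu_j=t\mu_j .
\]
Put $h(T)=\sum_jT_jh_j$, where $T=(T_1,\dotsc,T_r)$ are variables. The polynomial $q(h(T))$ has its coefficients in $N$. Hence $q(h(T))=\sum_jQ_j(T)\mu_j$ for some $Q_j\in R[T]$, and
\[
q\bigl(v+t^2h(T)\bigr)=t^3\sum_j\bigl(c_j+T_j+t\,Q_j(T)\bigr)\mu_j .
\]
Consider the system
\[
c_j+T_j+t\,Q_j(T)=0\qquad(1\le j\le r).
\]
Modulo $\m$ it reads $c_j+T_j=0$, so it has a solution in $k$ at which the Jacobian matrix is the identity. By Hensel's lemma it has a solution $\tau\in R^r$. Then $v+t^2h(\tau)\in L^n$ is a zero of $q$.

The first coordinate of this zero is $1+t^2m$ for some $m\in M$. It is not $0$, because $w(m)\ge0$ and $w(t)>0$ for any vertical $w$. Hence $q$ is isotropic over $L$.
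\end{proof}

\begin{proof}[Proof of Thm.~$\ref{thm2}$]
By Lemma~\ref{closed}, the hypotheses of Prop.~\ref{prop} are satisfied.
\end{proof}

\begin{proof}[Proof of Thm.~$\ref{thm1}$]
Diagonalize $q$ with coefficients $a_i\in R$. By Lipman's theorem \cite{Lip}, an excellent integral scheme of dimension $2$ admits a proper birational morphism from a regular one, so a model exists. After blowing up the isolated points of the closed fiber, if there are any, that fiber has pure dimension $1$. On a regular excellent surface, the inverse image of any given divisor is supported on a strict normal crossings divisor after finitely many suitable blow-ups of closed points \cite[Tag 0BIC]{St}. Thus there is a model adapted to $q$. Its vertical valuations belong to $\Omega_R$, and Thm.~\ref{thm2} applies.
\end{proof}

\begin{remark}
The assumption $n\ge3$ enters only through Lemma~\ref{weak}. It cannot be dropped from Thm.~\ref{thm1}: for suitable $R$, there are nonsquares in $L$ which are squares in every $L_w$ (see \cite[Remark~3.3]{CTOP}).
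\end{remark}

\end{document}
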